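\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1(\mathbb{C})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Dynamics of almost every geodesic of a meromorphic connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the long-time behaviour of almost every geodesic, self-intersecting or not, of an arbitrary meromorphic connection on a compact Riemann surface. We prove a zero-one law: if the rotational part of the monodromy is infinite, then either almost every geodesic has finite energy, and tends to a pole or comes to rest, or the geodesic foliation is ergodic. The first alternative holds, whatever the monodromy, as soon as one pole is irregular or has a residue with real part at most $-1$. We also prove that if the periods are not real then almost every geodesic tends to a pole or has speed tending to zero along a set of times of density one. As an application, we obtain a statistical description of almost every real integral curve of a non-dicritical homogeneous vector field in $\C^2$. The main tools are a scale-invariant flux formula and an approximation of invariant functions by means of long thin strips. Neither of them needs an invariant measure.
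\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{meromorphic connection} $\nabla$ on a compact Riemann surface $S$ is described, in each local coordinate $w$, by a meromorphic $1$-form $\eta=F(w)\,dw$. Its \emph{geodesics} are the real curves in the complement $S^o$ of the poles that solve $w''+F(w)(w')^2=0$. Equivalently, $\nabla$ gives $S^o$ an atlas with changes of coordinates $z\mapsto az+c$, and the geodesics are the straight lines run at constant speed. The linear parts $a$ obtained along closed loops form the \emph{monodromy group} $G\subseteq\C^*$. One says that $\nabla$ has \emph{real periods} if $G\subseteq S^1$, that is, if $\nabla$ preserves a flat metric.

Abate and Tovena \cite{AT} discovered that the real integral curves of a homogeneous vector field in $\C^2$ project to geodesics of a meromorphic connection on $\PP$, and they proved a Poincar\'e-Bendixson theorem for these geodesics. It was extended to all compact surfaces by Abate and Bianchi \cite{AB}, and sharpened for Fuchsian connections with real periods by Abate and Rakhimov \cite{AR}. These theorems list the possible $\omega$-limit sets of geodesics with finitely many self-intersections. They do not describe the other geodesics, whose limit sets can be complicated \cite{NST}, and they do not say which behaviour is typical.

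Typical geodesics have been studied mostly for flat metrics of finite area. When $G$ is finite there is the theorem of Kerckhoff, Masur and Smillie \cite{KMS}. When $G$ is infinite, ergodicity was known for generic or very well approximable polygonal billiards \cite{KMS,V}, and it has recently been proved for all irrational triangles in \cite{O}, using the framework of Forni and Moll \cite{FM}. However, real periods are exceptional among meromorphic connections. In general parallel geodesics converge or diverge, the speed is not conserved, and there is no natural finite invariant measure. The almost everywhere results available in the literature for such connections concern, as far as we know, special surfaces or families; see, for example, \cite{AT,BFG,K}. In this paper we study almost every geodesic of an arbitrary meromorphic connection.

Let us fix some terminology. A pole $p$ is \emph{conical} if it is Fuchsian (that is, simple) and $\re\Res_p\nabla>-1$. We put $G_1=\{a/|a| : a\in G\}$. We denote by $M$ the circle bundle of oriented tangent directions of $S^o$. The geodesics define a foliation of $M$, which is \emph{ergodic} if every measurable union of orbits is null or has null complement. ``Almost every geodesic'' refers to the Lebesgue measure class on the initial vectors.

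Fix a Hermitian metric $\|\cdot\|$ on $S$. A maximal geodesic $\sigma\colon[0,\varepsilon)\to S^o$ has \emph{finite energy} if
\[
\int_0^\varepsilon \mathbf 1_C(\sigma(t))\,\|\sigma'(t)\|^2\,dt<\infty
\]
for every compact set $C\subset S^o$. It \emph{comes to rest} if $\varepsilon=\infty$ and $\mathbf 1_C(\sigma(t))\|\sigma'(t)\|\to0$ for every such $C$. Finally, a function $\varphi$ on $[0,\infty)$ tends to zero \emph{in density} if, for every $\delta>0$, the set $\{t\le T: |\varphi(t)|\ge\delta\}$ has measure $o(T)$.

Our first result is a zero-one law.

\begin{theorem}\label{t:law}
Let $\nabla$ be a meromorphic connection on a compact Riemann surface $S$.
\begin{enumerate}
\item If $\nabla$ has a non-conical pole, then almost every geodesic has finite energy.
\item If all poles are conical and $G_1$ is infinite, then either
\begin{enumerate}
\item almost every geodesic has finite energy; or
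\item almost every geodesic has infinite energy and is dense in $M$, and the geodesic foliation is ergodic.
\end{enumerate}
\end{enumerate}
Moreover, almost every geodesic with finite energy tends to a pole or comes to rest.
\end{theorem}

Thus a single non-conical pole forces finite energy on almost all geodesics, including those that never come near it. When $G_1$ is infinite, a single closed non-periodic geodesic has the same effect (Corollary~\ref{c:closed}).

Our second result makes no assumption on $G_1$. It shows that real periods are the only obstruction to the slowing down of geodesics.

\begin{theorem}\label{t:periods}
Let $\nabla$ be a meromorphic connection on a compact Riemann surface $S$.
\begin{enumerate}
\item If $\nabla$ has real periods and all poles are conical, then almost every geodesic is equidistributed in $S$ with respect to the flat area. If moreover $G_1$ is infinite, then case \textup{(2b)} of Theorem~\ref{t:law} holds.
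\item If $\nabla$ has real periods and a non-conical pole, then almost every geodesic tends to a pole.
\item If $\nabla$ does not have real periods, then almost every geodesic $\sigma$ either tends to a pole, or is defined for all $t\ge0$ and $\|\sigma'(t)\|\to0$ in density. Furthermore, almost every geodesic with bounded speed tends to a pole or comes to rest.
\end{enumerate}
\end{theorem}

In particular, with real periods the $\omega$-limit set of almost every geodesic is a pole or the whole surface. Part (1) is included to complete the picture. It follows from \cite{KMS} when $G$ is finite, and for doubles of irrational triangles it is the theorem of \cite{O}, whose method is not really tied to triangles. Our concern is with the other cases.

Now let $Q=(Q_1,Q_2)$ be a homogeneous polynomial vector field in $\C^2$ of degree at least $2$. Assume that $Q$ is \emph{non-dicritical}, that is, $z_1Q_2-z_2Q_1\not\equiv0$. The zero set $\Gamma$ of this polynomial is a finite union of lines, the \emph{characteristic directions}. Let $\nabla$ be the connection on $\PP$ associated to $Q$ (see Section~\ref{s:fields}).

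\begin{theorem}\label{t:fields}
Let $Q$ be a non-dicritical homogeneous vector field in $\C^2$ of degree at least $2$.
\begin{enumerate}
\item If all poles of $\nabla$ are conical and all residues are real, then almost every real integral curve is recurrent and has dense projection in $\PP$.
\item If all poles are conical and some residue is not real, then almost every real integral curve is defined for all $t\ge0$ and tends to the origin in density. Almost every bounded integral curve has its $\omega$-limit set in $\Gamma$.
\item If there is a non-conical pole, then almost every real integral curve has its $\omega$-limit set in $\Gamma$. Moreover, either its direction converges to a characteristic direction, or it is defined for all $t\ge0$ and tends to the origin in density.
\end{enumerate}
\end{theorem}

In case (2), therefore, the Dirac mass at the origin is a physical measure whose basin has full measure in~$\C^2$.

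Two questions remain open. We do not know whether case (2b) of Theorem~\ref{t:law} can occur without real periods. We expect that it cannot, but we only prove the weaker Theorem~\ref{t:periods}.(3). Also, we do not classify the $\omega$-limit sets in $S$ of the geodesics that come to rest.

All three theorems are deduced from one rigidity statement (Theorem~\ref{t:rigid}): on the geodesics of infinite energy, a bounded invariant function is also invariant under parallel transport, even if it is twisted by a unitary character of the dilations. Its proof has two ingredients. The first one is a flux formula (Lemma~\ref{l:flux}) for the operator $XY$, where $X$ and $Y$ are the derivatives along and across the geodesics. The angular Fourier calculus behind it comes from \cite{GK,FM}. From \cite{O} we take the idea of combining a telescoping sum over the modes with test functions built on long segments and with successive weak limits. The argument of \cite{O} uses the invariance of the Liouville measure and smoothing at a fixed scale, and both are lost when the monodromy contains dilations. They are replaced by our second ingredient, a covering of the phase space by long strips whose widths adjust to the dilation (Section~\ref{s:beams}).

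The plan of the paper is the following. Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:local} we study the geodesics around the poles and reduce the problem to a finite union of triangles. In Section~\ref{s:flux} we prove the flux formula, and in Section~\ref{s:beams} the rigidity statement. Theorems~\ref{t:law} and~\ref{t:periods} are proved in Section~\ref{s:PB}, and Theorem~\ref{t:fields} in Section~\ref{s:fields}.

\section{Preliminary notions}\label{s:prelim}

In this section we collect the notions we need; see \cite{AT,AR} for details. Surfaces are connected and geodesics are non-constant.

\subsection{$\nabla$-charts}
A \emph{$\nabla$-chart} is a chart of $S^o$ in which the form representing $\nabla$ vanishes. If $\nabla$ is represented by $\eta$ in the coordinate $w$, then a primitive of $\exp(\int\eta)\,dw$ is locally a $\nabla$-chart. Two $\nabla$-charts differ locally by a map $z\mapsto az+c$. We say that a map is \emph{affine} if it is complex affine in $\nabla$-charts.

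The monodromy along a small loop around a pole of residue $\rho$ is $e^{2\pi i\rho}$. Hence a connection with real periods has real residues, and on $\PP$ the converse holds. We shall use the following normal form.

\begin{lemma}[{\cite[Lemma 3.1]{AR}}]\label{l:normal}
Let $p$ be a Fuchsian pole whose residue $\rho$ is not an integer less than $-1$. Then there is a coordinate $w$ centered at $p$ in which $\nabla$ is represented by $\rho\,dw/w$.
\end{lemma}

\subsection{The bundle of directions}
A $\nabla$-chart $z$ gives coordinates $(z,\theta)$ on $M$, where $\theta\in\R/2\pi\Z$. They change by $(z,\theta)\mapsto(az+c,\theta+\arg a)$. We write $dA$ for the Euclidean area in a $\nabla$-chart.

\begin{definition}
Let $\omega\in\C$. A \emph{function of weight $\omega$} on $M$ is given by a function $u(z,\theta)$ in each $\nabla$-chart, with the rule that passing from $z$ to $az+c$ multiplies its values by $|a|^\omega$. It is \emph{invariant} if in every $\nabla$-chart it is constant along the orbits $t\mapsto(z+te^{i\theta},\theta)$.
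\end{definition}

Put
\[
\partial_+=e^{i\theta}\frac{\partial}{\partial z},\qquad
\partial_-=e^{-i\theta}\frac{\partial}{\partial\bar z},\qquad
X=\partial_++\partial_-,\qquad Y=i(\partial_+-\partial_-).
\]
These operators commute, and each of them lowers the weight by one. The operators $X$ and $Y$ are the derivatives in the directions $e^{i\theta}$ and $ie^{i\theta}$. Derivatives are understood in the sense of distributions.

The rotations of the fibres of $M$ are globally defined. Hence so is the Fourier decomposition $u=\sum_{k\in\Z}u_k$, where locally $u_k=\hat u_k(z)e^{ik\theta}$. We say that $u$ is \emph{parallel} if $Xu=Yu=0$.

\begin{lemma}\label{l:parallel}
Let $s\in\R$, and let $f$ be a bounded parallel function of weight $is$. Then each $\hat f_k$ is locally constant, and $|\hat f_k|$ is constant on $S^o$. If $f_k\ne0$ then $|a|^{is}=(a/|a|)^k$ for all $a\in G$.
\end{lemma}

\begin{proof}
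We have $\partial_\pm f=0$, so $\hat f_k$ is locally constant. A change of chart multiplies it by $|a|^{is}(a/|a|)^{-k}$, which has modulus one. The last assertion follows by continuation along loops.
\end{proof}

Finally, in the coordinates $(z,\xi)$ induced on $TS^o$ by a $\nabla$-chart, the geodesic flow is $(z,\xi)\mapsto(z+t\xi,\xi)$. Thus it preserves the infinite measure
\begin{equation}\label{e:lambda}
\lambda=\frac{dA(z)\,dA(\xi)}{|\xi|^4}
\end{equation}
on the non-zero vectors, which does not depend on the chart. This is an instance of Maharam's extension \cite{M}.

\section{Local behaviour around the poles}\label{s:local}

In this section we show that the recurrent part of the dynamics takes place in a finite union of Euclidean triangles. Subsection~\ref{ss:nonconical} deals with non-conical poles, Subsection~\ref{ss:core} constructs the triangles, and Subsection~\ref{ss:incore} studies the geodesics that stay in them. A much finer study of irregular poles, including a canonical polygonal decomposition, is due to Buff, Ch\'eritat and Tahar \cite{BCT}. We give a direct proof of what we need.

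\subsection{Non-conical poles}\label{ss:nonconical}

A \emph{sector with vertex $p$} is the image of a set $\{0<|z|\le\delta,\ |\arg z|\le\Theta\}$ in the universal cover of $\C^*$, with $\Theta<\infty$, under an affine embedding in $S^o$ that tends to $p$ as $z\to0$.

\begin{lemma}\label{l:local}
Let $p$ be a non-conical pole of $\nabla$, with residue $\rho$. There are arbitrarily small coordinate discs $D=\{|w|\le r\}$ centered at $p$ with the following properties.
\begin{enumerate}
\item The geodesic arcs in $D\setminus\{p\}$ with both endpoints on $\partial D$ are all contained in the union of a compact subset of $D\setminus\{p\}$ and finitely many disjoint sectors with vertex $p$. These sectors do not cover a punctured neighbourhood of $p$.
\item Let $\sigma\colon[0,\varepsilon)\to S^o$ be a maximal geodesic which stays in $D$ and does not tend to $p$. Then $p$ is Fuchsian and $\re\rho=-1$. Moreover, if $|w|$ is not constant along $\sigma$, then $\rho\notin\R$, $\varepsilon=\infty$, $\sigma$ stays in a compact subset of $D\setminus\{p\}$, and $\|\sigma'(t)\|=O(1/t)$.
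\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(w)\,dw$ represent $\nabla$. In the coordinate $\zeta=\log w$ the geodesic equation becomes
\begin{equation}\label{e:geo}
\zeta''+L\,(\zeta')^2=0,\qquad\text{where } L=1+wF(w).
\end{equation}

Assume first that $p$ is Fuchsian and $\re\rho=-1$. By Lemma~\ref{l:normal} we can take $L\equiv\rho+1\in i\R$. If $L=0$ then $\zeta'$ is constant. Otherwise $\zeta'=1/(L(t-t_0))$ for some $t_0\in\C$. In this case $\re\zeta'$ vanishes identically if $t_0\in\R$, while it has constant sign and is $O(t^{-2})$ if $t_0\notin\R$. So $|w|$ is always constant or strictly monotone, and both assertions follow.

In the remaining cases put $L_\zeta=dL/d\zeta$. For $r$ small, $|L|$ is bounded away from zero and $|L_\zeta/L^2|\le1/2$ on $D\setminus\{p\}$. Let $\Xi(\zeta)$ be a primitive of $L-L_\zeta/L$. Along a geodesic in $D\setminus\{p\}$ set $Z=1/(L\zeta')$. Then \eqref{e:geo} gives
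\[
Z'=1-\frac{L_\zeta}{L^2},\qquad \frac{Z'}{Z}=(\Xi\circ\zeta)'.
\]
Thus $\re Z'\ge1/2$, $|Z'|\le3/2$, and $\Xi\circ\zeta-\log Z$ is constant. We deduce three facts.
\begin{itemize}
\item[(a)] \emph{$\im\Xi$ varies by at most $2\pi$ along the geodesic.} Indeed, $Z$ never vanishes and crosses the imaginary axis at most once.
\item[(b)] \emph{On a compact arc, $\re\Xi$ exceeds the larger of its values at the endpoints by at most $\log7$.} Indeed, if $|Z|\le R$ at both endpoints, then the arc lasts a time at most $4R$, and so $|Z|\le7R$ on it.
\item[(c)] \emph{If a maximal geodesic stays in $D$, then $|\re\Xi|\to\infty$ along it.} If $\varepsilon=\infty$ then $|Z|\to\infty$. If $\varepsilon<\infty$ then $Z$ has a limit. This limit is zero, since otherwise $\zeta'$ would be bounded, $\zeta$ and $\zeta'$ would converge, and the geodesic could be extended.
\end{itemize}

Assume that $p$ is Fuchsian and $\re\rho<-1$. We can take $\re L<0$ on $D$. At a critical point of $\re\zeta$ we have $\re\zeta''=|\zeta'|^2\re L<0$. So $|w|$ has no interior minimum along a geodesic, and there are no arcs as in (1). Since $\Xi=(\rho+1)\zeta+O(1)$, facts (a) and (c) give $|\re\zeta|\to\infty$ along a maximal geodesic staying in $D$. This proves (2).

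Assume finally that $p$ is a pole of order $k+1\ge2$. Then
\[
\Xi=cw^{-k}(1+O(w))+c'\zeta,\qquad c\ne0.
\]
The horizontal half-lines in the $\zeta$-plane on which $cw^{-k}$ is purely imaginary are spaced by $\pi/k$, and the sign of $\im(cw^{-k})$ alternates on them. If $r$ is small, any two values of $\im\Xi$ on consecutive half-lines differ by more than $2\pi$. By (a), no geodesic meets two consecutive half-lines. So every geodesic in $D\setminus\{p\}$ has a lift in the half-strip $|\im\zeta|\le3\pi$, where $\Xi=cw^{-k}(1+o(1))$ as $w\to0$. Now (2) follows from (c). Moreover, by (a) and (b), along these lifts of the arcs in (1) we have
\begin{equation}\label{e:halfstrip}
|\im\Xi|\le C\quad\text{and}\quad\re\Xi\le C,
\end{equation}
with $C$ independent of the arc.

Near $p$, the points satisfying \eqref{e:halfstrip} lie in the $k$ components of $\{\re(cw^{-k})<-R_0\}$, where $R_0$ is large. Each component is a half-plane in the coordinate $cw^{-k}$. In this coordinate the derivative of $\Xi$ is close to $1$, and tends to $1$ at infinity. Hence a branch of $\Xi$ is univalent on the component, and for every $C'$ its image contains the half-strip $\{|\im\Xi|\le C',\ \re\Xi\le-R\}$ if $R$ is large. A $\nabla$-chart $z$ is given locally by
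\[
dz=e^{\Xi}L\,d\zeta=e^\Xi(1+o(1))\,d\Xi .
\]
After adding a constant to $z$, we get $z=e^\Xi(1+o(1))$ as $\re\Xi\to-\infty$ in the half-strip. So $\log z=\Xi+o(1)$ is a univalent coordinate there for $R$ large. As $C'$ is arbitrary, the far end of each such half-strip lies in a sector with vertex $p$ contained in the component. This proves (1).
\end{proof}

\subsection{Cores}\label{ss:core}

\begin{definition}
A \emph{triangle} is the image of a closed Euclidean triangle, deprived of its vertices, under an affine embedding in $S^o$ that extends continuously to the vertices with values in $S$. A \emph{triangulated set} $K$ is the union of finitely many triangles with disjoint interiors, such that any two sides are equal or disjoint and no vertex belongs to $K$.
\end{definition}

Fix disjoint discs $D_p$ around the non-conical poles, as in Lemma~\ref{l:local}. Given $K$, we call a geodesic \emph{exceptional} if, in the future or in the past, it runs into a regular vertex or into a vertex of a triangle it is crossing, or if it is a circle $|w|=\mathrm{const}$ in some $D_p$. The directions of the exceptional geodesics lie in countably many surfaces in $M$, so they form a null set.

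\begin{proposition}\label{p:core}
Let $\nabla$ be a meromorphic connection on a compact Riemann surface $S$. There is a triangulated set $K$, which can be chosen disjoint from any given finite set, with the following properties.
\begin{enumerate}
\item If all poles are conical then $S\setminus K$ is finite. Otherwise $S^o\setminus K$ has non-empty interior.
\item A non-exceptional maximal geodesic $\sigma\colon[0,\varepsilon)\to S^o$ either
\begin{enumerate}
\item tends to a non-conical pole; or
\item is defined for all $t\ge0$, is eventually contained in a compact subset of $D_p\setminus\{p\}$ for a pole $p$ with non-real residue, and satisfies $\|\sigma'(t)\|=O(1/t)$; or
\item is eventually contained in $K$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be a conical pole with residue $\rho$. In the coordinate of Lemma~\ref{l:normal}, the branches of $z=w^{\rho+1}$ are locally $\nabla$-charts. A punctured neighbourhood of $p$ is therefore obtained by gluing the two sides of a sector of angle $2\pi(1+\re\rho)$ by a similarity. So it is covered by a finite fan of triangles with vertex $p$.

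Let $S'$ be the complement in $S^o$ of the interiors of the discs $D_p$. Let $S''$ be the union of $S'$ and all the arcs in Lemma~\ref{l:local}.(1). Then $S''$ is contained in the union of finitely many fans of triangles and a compact subset of $S^o$. Cover the latter by the interiors of finitely many small triangles. Any two of the sides so obtained meet in finitely many points or segments. Hence the sides cut the union of all the triangles in finitely many Euclidean polygons. Triangulating them, and adding vertices at the given points if necessary, we get a triangulated set $K$ that contains $S''$ except for the vertices. It satisfies (1), by Lemma~\ref{l:local}.(1).

If $\sigma$ meets $S'$ at times arbitrarily close to $\varepsilon$, then it stays in $S''$ after its first visit, and (c) holds. Otherwise $\sigma$ is eventually contained in some $D_p$, and Lemma~\ref{l:local}.(2) gives (a) or (b).
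\end{proof}

We call $K$ a \emph{core}, and we fix one from now on. Note that the geodesics in (a) and (b) have finite energy, and those in (b) come to rest.

\subsection{Geodesics in a core}\label{ss:incore}

Choose on each triangle of $K$ a Euclidean metric compatible with the affine structure. If $\nabla$ has real periods, we take the restrictions of one flat metric preserved by $\nabla$. In general, the metrics of two adjacent triangles differ along the common side by a constant factor. Outside $K$ we use $\|\cdot\|$. In this way we get a measurable conformal metric $g$ of finite area on $S^o$, comparable with $\|\cdot\|$ on compact sets. In a $\nabla$-chart we write
\[
g=\kappa\,|dz|^2,\qquad \mu=\kappa\,dA,\qquad m=\kappa\,dA\,d\theta .
\]
Thus $m$ is a finite measure on $M$. In general it is not invariant.

Let $K_\delta\subset K$ be the compact set obtained by removing from each triangle the open discs of radius $\delta$ centered at its vertices.

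\begin{lemma}\label{l:arcs}
There is $C>0$ with the following property. Let $\sigma\colon[0,\varepsilon)\to S^o$ be a non-exceptional maximal geodesic contained in $K$. Then $\sigma$ has infinite $g$-length. On each subarc of $g$-length $1$, the speed $|\sigma'|_g$ varies by a factor at most $C$, and the part outside $K_\delta$ has $g$-length at most $C\delta$.
\end{lemma}

\begin{proof}
A short chord of a triangle has its endpoints close to the common vertex of the two sides it joins. So consecutive short chords along $\sigma$ turn around the same vertex. When the triangles are unfolded in the plane these chords form a segment, and hence the angles of the triangles at that vertex add up to less than $\pi$. Therefore the number of consecutive short chords is bounded, and so is the number of sides crossed by an arc of $g$-length at most $1$.

The two estimates follow. If $\sigma$ had finite length, it would end inside one triangle, at a point which is not a vertex, and it could be extended.
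\end{proof}

\begin{corollary}\label{c:arcs}
Let $\sigma$ be as in Lemma~\ref{l:arcs}.
\begin{enumerate}
\item $\sigma$ has finite energy if and only if $\int_0^\varepsilon|\sigma'|_g^2\,dt<\infty$. In this case $\varepsilon=\infty$ and $|\sigma'|_g\to0$.
\item If $\varepsilon<\infty$ then $|\sigma'|_g\to\infty$.
\item If $\varepsilon=\infty$, the set of times when $\sigma\notin K_\delta$ has upper density $O(\delta)$. In particular, if $|\sigma'|_g\to0$ in density then $\|\sigma'\|\to0$ in density.
\item If $\|\sigma'\|$ is bounded then so is $|\sigma'|_g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cut $\sigma$ in arcs of $g$-length $1$, and let $s_n$ be a value of $|\sigma'|_g$ on the $n$-th one. Its duration is comparable to $1/s_n$, the integral of $|\sigma'|^2_g\,dt$ on it is comparable to $s_n$, and $s_{n+1}$ is comparable to $s_n$. Only a fraction $O(\delta)$ of the duration and of the integral comes from the complement of $K_\delta$. Since $g$ and $\|\cdot\|$ are comparable on compact subsets of $S^o$, all the assertions follow.
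\end{proof}

\begin{definition}
We denote by $\Omega\subseteq M$ the set of directions whose geodesic is non-exceptional, is contained in $K$ both in the future and in the past, and has infinite energy in the future. It is a Borel union of orbits.
\end{definition}

A \emph{section} is a set of directions based on a segment of a triangle of $K$, transverse to the segment and pointing to one side of it (into the triangle, if the segment is a side). It carries the finite measure $dp\,d\theta$, where $p$ is the Euclidean coordinate of the triangle orthogonal to the direction $\theta$. The orbits meeting a null subset of a section form a null set.

\begin{lemma}\label{l:recurrence}
The following assertions hold.
\begin{enumerate}
\item Almost every geodesic eventually contained in $K$ is defined for all $t\ge0$.
\item Almost every direction whose geodesic has infinite energy belongs to $\Omega$.
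\item Almost every point of $\Omega$ in a section returns to the section infinitely many times.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in a section, let $\sigma_x$ be the geodesic with direction $x$ and initial $g$-speed $1$.

(1) Consider the union of the sections given by all sides of all triangles, and the partially defined injective map that sends a crossing to the next one. The Jacobian of its $n$-th iterate at $x$ is the speed $s_n(x)$ of $\sigma_x$ after $n$ crossings. So the integrals $\int s_n\,dp\,d\theta$ are bounded. By Fatou's lemma, $\liminf s_n(x)<\infty$ for almost every $x$ such that $\sigma_x$ stays in $K$. Now apply Corollary~\ref{c:arcs}.(2).

For the other assertions, let $W$ be a measurable subset of a section whose forward orbits stay over $K$ and never return to $W$. The map sending $(x,t)$ to the direction of $\sigma_x'(t)$ is then injective for $x\in W$ and $t>0$. It pulls $m$ back to $|\sigma_x'(t)|_g^2\,dt\,dp\,d\theta$. Hence
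\[
\int_W\Bigl(\int|\sigma_x'(t)|_g^2\,dt\Bigr)dp\,d\theta\le m(M)<\infty,
\]
and $\sigma_x$ has finite energy for almost every $x\in W$.

A non-exceptional geodesic with infinite energy is eventually contained in $K$. If its direction is not in $\Omega$, it enters $K$ for the last time through a side in $\partial K$. Taking for $W$ the set of these last entrances through a given side, we get (2). Taking for $W$ the points of $\Omega$ in the section that never return to it, we see that $W$ is null, and (3) follows.
\end{proof}

\section{A flux formula}\label{s:flux}

In this section we give a criterion for a function on $M$ to be parallel. Fix $s\in\R$. For $u$, $v$ of weight $is$ and $\alpha$, $\beta$ of weight $is-1$, the products
\[
\langle u,v\rangle=\int_M u\bar v\,dm,\qquad (\alpha,\beta)=\int_M\alpha\bar\beta\,dA\,d\theta
\]
do not depend on the charts. We denote both norms by $\|\cdot\|_2$. Different Fourier modes are orthogonal for both products, because $\kappa$ does not depend on $\theta$. Since $\kappa$ has weight $-2$, the operator
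\[
\Box u=\kappa^{-1}XYu
\]
preserves the weight. We say that $u$, of weight $is$, is \emph{admissible} if it has compact support in $M$ and $u$, $Xu$, $Yu$ and $\Box u$ are square integrable. Put $\Pi_nu=\sum_{k>n}u_k$.

\begin{lemma}\label{l:flux}
Let $u$ and $v$ be admissible functions of weight $is$. Then for every $n\in\Z$ we have
\begin{equation}\label{e:flux}
\sum_{k=n}^{n+1}\Bigl[\bigl((Yu)_k,(Yv)_k\bigr)-\bigl((Xu)_k,(Xv)_k\bigr)\Bigr]
=2i\Bigl[\langle\Pi_nu,\Box v\rangle-\langle\Box u,\Pi_nv\rangle\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Set $a_k=(\partial_+u_{k-1},\partial_-v_{k+1})$ and $b_k=(\partial_-u_{k+1},\partial_+v_{k-1})$. Both sequences are summable, because $\partial_\pm u$ and $\partial_\pm v$ are square integrable. From
\[
(Xu)_k=\partial_+u_{k-1}+\partial_-u_{k+1},\qquad (Yu)_k=i(\partial_+u_{k-1}-\partial_-u_{k+1})
\]
we get
\begin{equation}\label{e:ab}
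\bigl((Yu)_k,(Yv)_k\bigr)-\bigl((Xu)_k,(Xv)_k\bigr)=-2(a_k+b_k).
\end{equation}
On the other hand, $(XYu)_k=i(\partial_+^2u_{k-2}-\partial_-^2u_{k+2})$. The function $v_k$ has compact support and square integrable first derivatives. So we can integrate by parts once, using a partition of unity on $S^o$; the formal adjoint of $\partial_\pm$ with respect to $dA\,d\theta$ is $-\partial_\mp$. We obtain
\[
\langle(\Box u)_k,v_k\rangle=i(b_{k+1}-a_{k-1}).
\]
Exchanging $u$ and $v$ and conjugating, we also have $\langle u_k,(\Box v)_k\rangle=-i(a_{k+1}-b_{k-1})$. Therefore
\[
\langle\Pi_nu,\Box v\rangle-\langle\Box u,\Pi_nv\rangle
=i\sum_{k>n}\bigl[(a_{k-1}+b_{k-1})-(a_{k+1}+b_{k+1})\bigr]
=i\sum_{k=n}^{n+1}(a_k+b_k).
\]
Together with \eqref{e:ab}, this gives \eqref{e:flux}.
\end{proof}

\begin{proposition}\label{p:criterion}
Let $u^N$ be a sequence of admissible functions of weight $is$, converging weakly in $L^2(m)$ to $u$. Assume that $\|Xu^N\|_2\to0$ and that $\|\Box u^N\|_2$ is bounded. Then $u$ is parallel.
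\end{proposition}

\begin{proof}
Clearly $Xu=0$. For every smooth compactly supported $\varphi$ of weight $is$ we have
\[
\langle\Box u^N,\varphi\rangle=-(Xu^N,Y\varphi)\to0,
\]
so $\Box u^N\to0$ weakly. Formula \eqref{e:flux}, applied to the pair $(u^N,u^N)$, gives
\[
\|(Yu^N)_k\|_2^2\le\|Xu^N\|_2^2+4\|u^N\|_2\|\Box u^N\|_2 .
\]
The right-hand side is bounded. Hence, for every $k$, the mode $(Yu)_k$ is square integrable and is the weak limit of $(Yu^N)_k$.

Now apply \eqref{e:flux} to the pair $(u^N,u^{N'})$ and let $N'\to\infty$ with $N$ fixed. We get
\[
\sum_{k=n}^{n+1}\bigl((Yu^N)_k,(Yu)_k\bigr)=-2i\langle\Box u^N,\Pi_nu\rangle .
\]
Letting $N\to\infty$ we find $\|(Yu)_n\|_2^2+\|(Yu)_{n+1}\|_2^2=0$. Since $n$ is arbitrary, $Yu=0$.
\end{proof}

\section{Beams of parallel geodesics}\label{s:beams}

In this section we approximate invariant functions supported in $\Omega$ by sequences to which Proposition~\ref{p:criterion} applies. The idea is that a long thin strip carries a bump function $\psi$ with $|\Box\psi|$ bounded in terms of the $g$-area of the strip alone, however much its $g$-width varies. Since there are few strips, most points lie in strips of definite area.

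\subsection{Beams and strips}

A \emph{chain of length $N$} is a sequence $(e_0,\Delta_1,e_1,\dots,\Delta_N,e_N)$, where the $\Delta_j$ are triangles of $K$ with $\Delta_j\ne\Delta_{j+1}$, and $e_{j-1}$, $e_j$ are distinct sides of $\Delta_j$. There are finitely many chains of length $N$. For each of them we fix an unfolding in the plane, and we use it as a $\nabla$-chart along the chain.

\begin{definition}
Fix a chain of length $N$ and an angle $\theta$. Consider the oriented lines of direction $\theta$ that cross the open sides $e_0,\dots,e_N$ in this order. If there are any, the union $B$ of their open segments between $e_0$ and $e_N$ is a \emph{beam of length $N$}.
\end{definition}

A beam is a convex open trapezoid (possibly a triangle), cut by the sides $e_j$ in $N$ trapezoids on each of which $\kappa$ is constant. Its points, with the direction $\theta$, are mapped to $M$. We give the set $\mathcal B_N$ of beams of length $N$ the measure $\nu$ equal to $d\theta$ on the beams of each chain. The next lemma is the analogue of the linear bound for the average directional complexity of a polygonal billiard; compare \cite{GR}.

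\begin{lemma}\label{l:count}
If $K$ consists of $q$ triangles, then $\nu(\mathcal B_N)\le4\pi qN$.
\end{lemma}

\begin{proof}
A triangle contains at most two beams of length $1$ in each direction, so $\nu(\mathcal B_1)\le4\pi q$. Every beam of length $N+1$ continues a beam of length $N$. A beam of length $N$ has at most two continuations, and it has two only if one of its lines hits the opposite vertex of the next triangle. In this case the beam is determined by that corner of that triangle and by the direction of arrival, since we can follow the line backwards. On each chain this correspondence preserves $d\theta$. So the beams with two continuations have measure at most the sum $\pi q$ of the angles of all triangles. Thus $\nu(\mathcal B_{N+1})\le\nu(\mathcal B_N)+\pi q$.
\end{proof}

Cut each beam $B$, along lines of its direction, in $\lceil\mu(B)\rceil$ \emph{strips} of equal width; here $\mu(B)=\int_B\kappa\,dA$ is computed in the unfolding. Let $\mathcal P_N$ be the set of these strips. We still denote by $\nu$ the measure on $\mathcal P_N$ obtained by counting the strips of each beam.

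For $1\le j\le N$, let $M_{N,j}\subseteq M$ be the set of directions $x$, based in the interior of a triangle, whose geodesic crosses a chain of length $N$ with $x$ in the $j$-th triangle. Up to null sets, $\Omega\subseteq M_{N,j}$. Put
\[
M_N=\{(x,j):1\le j\le N,\ x\in M_{N,j}\},
\]
and let $m_N$ be the measure on $M_N$ equal to $m/N$ on each $M_{N,j}$. Its mass is at most $m(M)$. Up to null sets, a pair $(x,j)$ is the same thing as a strip $P=P(x,j)\in\mathcal P_N$ together with a point of $P$. Under this identification
\begin{equation}\label{e:mN}
\int_{M_N}\varphi\,dm_N=\frac1N\int_{\mathcal P_N}\int_P\varphi\,d\mu\,d\nu(P).
\end{equation}
In particular, Lemma~\ref{l:count} gives
\begin{equation}\label{e:count}
\nu(\mathcal P_N)\le\int_{\mathcal B_N}\bigl(1+\mu(B)\bigr)\,d\nu(B)\le C_0N,\qquad\text{where } C_0=4\pi q+m(M).
\end{equation}

The next lemma is the only place in this section where infinite energy is used.

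\begin{lemma}\label{l:thin}
Let $x\in\Omega$ be based in the interior of a triangle. The width of $P(x,j)\in\mathcal P_N$, measured in the metric of this triangle, tends to zero as $N-j\to\infty$.
\end{lemma}

\begin{proof}
Rescale the unfolding so that it is isometric on the $j$-th triangle. Let $B$ be the beam containing $P(x,j)$, and $h_B$ its width. Let $E$ be the integral of $\kappa$ along the segment of $B$ through $x$. This is the integral of $|\sigma'|_g^2\,dt$ along the corresponding arc of the geodesic with unit speed at $x$. Hence $E\to\infty$ as $N-j\to\infty$.

The area of a trapezoid is at least half its width times the length of any chord parallel to its bases. Summing over the $N$ trapezoids of $B$ we get $\mu(B)\ge h_BE/2$. So the strips of $B$ have width at most $h_B/\mu(B)\le2/E$.
\end{proof}

\subsection{Invariant functions}

We can now prove the rigidity statement.

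\begin{theorem}\label{t:rigid}
Let $\nabla$ be a meromorphic connection on a compact Riemann surface $S$, and let $s\in\R$. Let $f$ be a bounded Borel invariant function of weight $is$ on $M$, vanishing outside $\Omega$. Then $f$ is parallel.
\end{theorem}

\begin{proof}
We can assume $|f|\le1$. Fix $\delta\in(0,1)$ and a smooth function $b\colon\R\to[0,1]$, with compact support in $(0,1)$, such that $\int b\ge1-\delta$. We write $C_\delta$ for constants that may depend on $\delta$ but not on $N$.

\smallskip
\emph{Step 1: bump functions.} On a strip $P$ of width $h$ take Euclidean coordinates $(t,p)$ such that $X=\partial_t$, $Y=\partial_p$ and $0<p<h$. We say that the cross-section $\{t\}\times(0,h)$ is \emph{full} if it is contained in the interior of one triangle of the chain. In this case it lies in $P$ and $\kappa$ has a constant value $\kappa_P(t)$ on it. Otherwise we set $\kappa_P(t)=0$. Put
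\[
\mu_*(P)=h\int_\R\kappa_P(t)\,dt,\qquad \ell=h\sqrt{\kappa_P(t)} .
\]
Thus $\mu_*(P)$ is the $\mu$-measure of the union of the full cross-sections. The function $\ell$ is the $g$-length of the cross-section if it is full, and zero otherwise. So $\ell$ is bounded by the largest diameter of the triangles.

If $\mu_*(P)\ge\delta$ we define
\[
\psi_P(t,p)=b\Bigl(\frac{h}{\mu_*(P)}\int_{-\infty}^t\kappa_P\Bigr)\,b\Bigl(\frac ph\Bigr).
\]
Its support is a compact set lying strictly between two full cross-sections, so it is contained in $P$ by convexity. Since $\kappa_P=\kappa$ wherever $\kappa_P\ne0$, we have
\begin{equation}\label{e:bump}
|\Box\psi_P|\le C_\delta,\qquad \kappa^{-1/2}|X\psi_P|\le C_\delta\,\ell .
\end{equation}
Moreover, a change of variables gives
\begin{equation}\label{e:mass}
\int_{P\cap\{\ell>0\}}(1-\psi_P)\,d\mu=\Bigl(1-\bigl(\textstyle\int b\bigr)^2\Bigr)\mu_*(P)\le2\delta\,\mu(P).
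\end{equation}

\smallskip
\emph{Step 2: the approximating sequence.} Since $f$ is invariant, in the unfolding of $P$ it is a function of $p$ only. Let $c_P$ be its average over $(0,h)$. We say that $P$ is \emph{good} if
\begin{itemize}
\item[(i)] $\mu_*(P)\ge\delta$;
\item[(ii)] $\frac1h\int_0^h|f-c_P|\,dp\le\delta$;
\item[(iii)] $h\ge\epsilon_N$, and the support of $\psi_P$ lies over $K_{\epsilon_N}$.
\end{itemize}
Every strip satisfying (i) satisfies (iii) if $\epsilon_N$ is small enough. So we can choose $\epsilon_N>0$ in such a way that the strips satisfying (i) but not (iii) occupy a set of $m_N$-measure at most $1/N$. Set $\chi_P=\psi_P$ if $P$ is good, and $\chi_P=0$ otherwise. Define
\[
u^N(x)=\frac1N\sum_{j\,:\,x\in M_{N,j}}(c_P\chi_P)(x,j),\qquad P=P(x,j).
\]
Here each term is given in the unfolding of its chain, and is carried to the other $\nabla$-charts with weight $is$.

In a small $\nabla$-chart, and for fixed $\theta$, the function $u^N$ is a finite sum of pieces of the functions $c_P\chi_P/N$. These are Lipschitz and vanish near the boundaries of their strips. So the distributional derivatives $Xu^N$, $Yu^N$ and $XYu^N$ can be computed term by term. By (iii), $u^N$ has compact support and $\kappa^{-1/2}Yu^N$ is bounded. There are at most $N$ terms at each point, so \eqref{e:bump} gives
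\begin{equation}\label{e:bounds}
|u^N|\le1,\qquad|\Box u^N|\le C_\delta,\qquad\kappa^{-1/2}|Xu^N|\le C_\delta .
\end{equation}
In particular, $u^N$ is admissible.

\smallskip
\emph{Step 3: $\|Xu^N\|_2\to0$.} On a full cross-section $\ell$ and $\kappa$ are constant, and $|c_P|$ is at most the average of $|f|$. Therefore \eqref{e:mN} and \eqref{e:bump} yield
\[
\int_M\kappa^{-1/2}|Xu^N|\,dm\le C_\delta\int_{M_N}|c_P|\,\ell\,dm_N\le C_\delta\int_{M_N}|f|\,\ell\,dm_N
\le C_\delta\int_\Omega\frac1N\sum_{j=1}^N\ell(x,j)\,dm(x).
\]
The last integral tends to zero, by Lemma~\ref{l:thin} and dominated convergence. Since $\|Xu^N\|_2^2=\int\kappa^{-1}|Xu^N|^2dm$, the claim follows from \eqref{e:bounds}.

\smallskip
\emph{Step 4: $u^N$ is close to $f$.} All $N$ indices $j$ occur at almost every point of $\Omega$, and $f=0$ outside $\Omega$. Hence
\begin{equation}\label{e:two}
\int_M|u^N-f|\,dm\le\int_{M_N}\chi_P\,|c_P-f|\,dm_N+\int_{\{x\in\Omega\}}(1-\chi_P)\,dm_N .
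\end{equation}
The projection of $\mu|_P$ on the coordinate $p$ has a non-negative affine density, because $P$ is a union of trapezoids on which $\kappa$ is constant. Such a density is at most twice its average. So (ii) gives $\int_P|c_P-f|\,d\mu\le2\delta\mu(P)$ for a good strip, and the first integral on the right of \eqref{e:two} is at most $2\delta\,m(M)$.

To estimate the second one, let $\mathcal E_N$ be the set of pairs $(x,j)$, with $x\in\Omega$, such that $\ell(x,j)=0$ or $P(x,j)$ does not satisfy (ii). By Fubini's theorem, almost every $x=(z,\theta)\in\Omega$ is based in the interior of a triangle and is such that $0$ is a Lebesgue point of $p\mapsto f(z+ipe^{i\theta},\theta)$. By Lemma~\ref{l:thin}, the cross-section of $P(x,j)$ through such a point shrinks to the point as $N-j\to\infty$. So $(x,j)\notin\mathcal E_N$ when $N-j$ is large, and dominated convergence gives $m_N(\mathcal E_N)\to0$.

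The pairs with $x\in\Omega$ outside $\mathcal E_N$ lie on full cross-sections of strips satisfying (ii). Among these strips, those violating (i) contribute at most $\delta\,\nu(\mathcal P_N)/N\le C_0\delta$, by \eqref{e:mN} and \eqref{e:count}. Those satisfying (i) but not (iii) contribute at most $1/N$. The good ones contribute at most $2\delta\,m(M)$, by \eqref{e:mass}. Summing up,
\begin{equation}\label{e:close}
\limsup_{N\to\infty}\int_M|u^N-f|\,dm\le\bigl(C_0+4m(M)\bigr)\delta .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} A subsequence of $u^N$ has a weak limit $f_\delta$ in $L^2(m)$. By \eqref{e:bounds}, Step 3 and Proposition~\ref{p:criterion}, $f_\delta$ is parallel. By \eqref{e:close} and weak lower semicontinuity, $\|f_\delta-f\|_{L^1(m)}\le(C_0+4m(M))\delta$. Letting $\delta\to0$ we get $Xf=Yf=0$.
\end{proof}

\section{Poincar\'e-Bendixson theorems for almost every geodesic}\label{s:PB}

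In this section we deduce Theorems~\ref{t:law} and~\ref{t:periods} from Theorem~\ref{t:rigid}. The first one uses only the weight zero, while the second one uses all the weights $is$.

\subsection{The zero-one law}

\begin{proof}[Proof of Theorem~\ref{t:law}]
By Lemma~\ref{l:recurrence}.(2), the set of directions with infinite energy coincides with $\Omega$ up to a null set. Let $f$ be the indicator function of a Borel union of orbits contained in $\Omega$. By Theorem~\ref{t:rigid}, $f$ is parallel.

If there is a non-conical pole, then $f$ vanishes over a non-empty open subset of $S^o$, by Proposition~\ref{p:core}.(1). Lemma~\ref{l:parallel} then gives $f=0$ almost everywhere. Taking $f=\mathbf 1_\Omega$ we get (1).

If $G_1$ is infinite, then for every $k\ne0$ there is $a\in G$ with $(a/|a|)^k\ne1$. By Lemma~\ref{l:parallel}, $f$ is almost everywhere constant. Hence either $\Omega$ is null, which is case (2a), or $\Omega$ has full measure and the geodesic foliation is ergodic. (A Lebesgue measurable union of orbits differs from a Borel one by a null set, as one sees by intersecting it with the sections given by the sides.)

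In the second case, let $U\subseteq M$ be a non-empty open set, and choose a compact section of positive measure in $U$. By Lemma~\ref{l:recurrence}.(3), the orbits in $\Omega$ that meet this section infinitely many times in the future form a set of positive measure. By ergodicity this set has full measure. Letting $U$ vary in a countable basis we get (2b).

The last assertion follows from Proposition~\ref{p:core}.(2) and Corollary~\ref{c:arcs}.(1).
\end{proof}

So, when $G_1$ is infinite, to prove that almost every geodesic has finite energy it suffices to find a set of positive measure of geodesics that are not dense in $M$. No estimate on their speed is needed. We give two examples.

\begin{corollary}\label{c:closed}
Let $\nabla$ be a meromorphic connection on a compact Riemann surface $S$, with $G_1$ infinite. If $\nabla$ has a closed non-periodic geodesic, then almost every geodesic has finite energy.
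\end{corollary}

\begin{proof}
By assumption, there is a geodesic $\gamma$ that comes back to its initial point with its velocity multiplied by a positive number different from $1$. So $\gamma$ is the image of the positive real axis under an affine immersion invariant by a dilation $z\mapsto az$, with $a>1$. By compactness, this immersion is defined on a thin angle $\{|\arg z|<\delta\}$ and maps it into a small neighbourhood of $\gamma$. A ray starting in the angle with direction $|\theta|<\delta$ stays in it. This gives an open set of geodesics that are not dense, and rules out case (2b).
\end{proof}

\begin{example}\label{ex:dart}
Let $ABCD$ be a plane quadrilateral whose interior angle at $A$ is larger than $\pi$. Glue $BC$ to $BA$ by the complex affine map fixing $B$, and $DC$ to $DA$ by the one fixing $D$. We get a connection on $\PP$ with at most three poles, all conical. The monodromies at $B$ and $D$ are $(C-B)/(A-B)$ and $(C-D)/(A-D)$, up to inversion. So the residues at $B$ and $D$ of these connections fill an open subset of $\C^2$.

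No chord of the quadrilateral joins $AB$ to $AD$. Hence a geodesic entering through $AB\cup AD$ leaves through $BC\cup CD$, and then enters again through $AB\cup AD$. It never crosses these sides in the opposite sense, so it is not dense in $M$. Therefore, if the angle at $B$ or at $D$ is an irrational multiple of $\pi$, almost every geodesic has finite energy and comes to rest. The one-way property was observed by Kachkachi \cite{K}, who analysed in detail one quadrilateral with rational angles and with angle $\pi$ at $A$.
\end{example}

\subsection{Real and non-real periods}

Let $\widetilde\Omega\subset TS^o$ be the set of non-zero vectors with direction in $\Omega$ whose geodesic is defined for all real times. By Lemma~\ref{l:recurrence}.(1), applied in both time directions, almost every vector with direction in $\Omega$ belongs to $\widetilde\Omega$. The next proposition says that without real periods there is no conserved speed on $\widetilde\Omega$, not even a measurable one.

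\begin{proposition}\label{p:nospeed}
Let $\nabla$ be a meromorphic connection without real periods on a compact Riemann surface $S$. Let $H\colon\widetilde\Omega\to[0,\infty]$ be a Borel function, invariant under the geodesic flow, such that $H(c\xi)=cH(\xi)$ for all $c>0$. Then $H\in\{0,\infty\}$ almost everywhere.
\end{proposition}

\begin{proof}
Assume, by contradiction, that $0<H<\infty$ on a set of positive measure. Given $s\in\R$, in a $\nabla$-chart put
\[
f(z,\theta)=H(z,e^{i\theta})^{-is}
\]
where $H$ is defined, positive and finite, and $f=0$ elsewhere. Passing from $z$ to $az+c$ divides the unit vectors by $|a|$, so $f$ has weight $is$. It is bounded, invariant, supported in $\Omega$ and not almost everywhere zero. By Theorem~\ref{t:rigid} and Lemma~\ref{l:parallel}, there is $k\in\Z$ such that $|a|^{is}=(a/|a|)^k$ for all $a\in G$.

Now fix $a\in G$ with $|a|\ne1$. As $s$ varies, the left-hand side takes every value in $S^1$, whereas the right-hand side takes only countably many values. This is a contradiction.
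\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periods}]
Assume first that $\nabla$ has real periods. Then $|\sigma'|_g$ is constant along the geodesics in $K$. So every non-exceptional geodesic eventually contained in $K$ has infinite energy.

(1) If all poles are conical, it follows that $\Omega$ has full measure. This gives (2b) when $G_1$ is infinite. For any $G_1$, the unit speed flow preserves $m$. Let $\varphi$ be a real continuous function on $S$ with $\int\varphi\,d\mu=0$, and let $f$ be the upper limit of its time averages on $\Omega$, extended by zero. By the ergodic theorem, the averages converge to $f$ almost everywhere, $\int f\,dm=0$ and $\langle f,f\rangle=\langle\varphi,f\rangle$. By Theorem~\ref{t:rigid}, the mode $f_0$ is constant, hence zero. Since $\varphi$ does not depend on $\theta$, we get $\langle f,f\rangle=\langle\varphi,f_0\rangle=0$. Taking $\varphi$ in a countable dense set we obtain the equidistribution.

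(2) By Theorem~\ref{t:law}.(1), case (c) of Proposition~\ref{p:core}.(2) has measure zero. Case (b) does not occur, because the residues are real. So almost every geodesic tends to a pole.

(3) Assume now that $\nabla$ does not have real periods. By Proposition~\ref{p:core}, Corollary~\ref{c:arcs} and Lemma~\ref{l:recurrence}, it suffices to consider the geodesics $\sigma_\xi$ with initial vector $\xi\in\widetilde\Omega$. Put
\[
H_1(\xi)=\limsup_{T\to\infty}\frac1T\int_0^T|\sigma'_\xi(t)|_g\,dt,\qquad
H_2(\xi)=\limsup_{t\to\infty}|\sigma'_\xi(t)|_g .
\]
Both functions satisfy the hypotheses of Proposition~\ref{p:nospeed}.

The geodesic flow on $\widetilde\Omega$ preserves the $\sigma$-finite measure \eqref{e:lambda}. Writing $r=|\xi|_g$, we have $\lambda=r^{-3}dr\,dm$. So the function $\max(r-1,0)$ is $\lambda$-integrable, and by Birkhoff's theorem its time averages converge almost everywhere to a finite limit. Hence $H_1<\infty$ almost everywhere, and Proposition~\ref{p:nospeed} gives $H_1=0$ almost everywhere. Thus $|\sigma'_\xi|_g\to0$ in density, and the same holds for $\|\sigma'_\xi\|$ by Corollary~\ref{c:arcs}.(3).

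Finally, if $\|\sigma'_\xi\|$ is bounded then $H_2(\xi)<\infty$, by Corollary~\ref{c:arcs}.(4). For almost every such $\xi$ we then have $H_2(\xi)=0$, so $\sigma_\xi$ comes to rest.
\end{proof}

\begin{remark}
As a consequence, the geodesic flow on $TS^o$ has an absolutely continuous invariant probability measure if and only if $\nabla$ has real periods and only conical poles. In that case one can normalize the restriction of $\lambda$ to $\{1\le|\xi|_g\le2\}$. In the other cases, Theorem~\ref{t:periods} shows that almost no orbit spends a positive fraction of an infinite time in a compact set of non-zero vectors.
\end{remark}

\section{Homogeneous vector fields}\label{s:fields}

In this section we translate our results to $\C^2$, by means of the correspondence of \cite{AT}, which we first recall.

Let $Q$ be non-dicritical of degree $d+1\ge2$. Put $\zeta=z_2/z_1$ and $R(\zeta)=Q_2(1,\zeta)-\zeta Q_1(1,\zeta)$. Along an integral curve we have $z_1'=z_1^{d+1}Q_1(1,\zeta)$ and $\zeta'=z_1^dR(\zeta)$. Differentiating, we see that $\zeta$ is a geodesic of the connection $\nabla$ represented by
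\[
\eta=-\frac{d\cdot Q_1(1,\zeta)+R'(\zeta)}{R(\zeta)}\,d\zeta .
\]
The same computation holds in the other standard chart of $\PP$. The poles of $\nabla$ belong to the finite set $\Sigma$ of characteristic directions.

Let $\Phi(z)$ be the projection of the vector $Q(z)$ to the tangent bundle of $\PP$. Then $\Phi$ is a covering of degree $d$ from $\C^2\setminus\Gamma$ onto the set of non-zero vectors over $\PP\setminus\Sigma$, and it carries the real flow of $Q$ to the geodesic flow. Moreover, $\|\Phi(z)\|=O(|z|^d)$, and $\|\Phi(z)\|$ is comparable to $|z|^d$ when the direction of $z$ stays in a compact subset of $\PP\setminus\Sigma$.

\begin{proof}[Proof of Theorem~\ref{t:fields}]
Choose the discs $D_p$ so small that $D_p\cap\Sigma=\{p\}$, and the core $K$ disjoint from $\Sigma$. Almost every geodesic avoids $\Sigma$. Since $\Gamma$ is invariant and $\Phi$ is a covering, almost every maximal integral curve $\gamma$ projects to a non-exceptional maximal geodesic $\sigma$, with the same interval of definition.

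(1) The connection has real periods, so $\sigma$ is almost surely dense by Theorem~\ref{t:periods}.(1). The sets $\{1/n\le|\Phi|_g\le n\}$ are invariant and have finite measure for the invariant measure $\Phi^*\lambda$. Recurrence follows from Poincar\'e's theorem.

In cases (2) and (3) we use the alternatives of Proposition~\ref{p:core}.(2), of which only (c) occurs in case (2). In (a) the direction of $\gamma$ converges to a characteristic direction. In (b) we have $|\gamma(t)|^d=O(1/t)$. In (c), by Theorem~\ref{t:periods}, almost surely $\gamma$ is defined for all $t\ge0$ and $\|\sigma'\|\to0$ in density. Now $|\gamma(t)|^d$ is comparable to $\|\sigma'(t)\|$ when $\sigma(t)\in K_\delta$. By Corollary~\ref{c:arcs}.(3), this happens outside a set of times of upper density $O(\delta)$. As $\delta$ is arbitrary, $\gamma\to0$ in density.

Finally, if $\sigma$ tends to a pole or comes to rest, then $\gamma$ eventually leaves every compact subset of $\C^2\setminus\Gamma$. So the assertions on the $\omega$-limit sets follow from Theorem~\ref{t:periods}.(3) in case (2), and from Theorem~\ref{t:law} in case (3).
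\end{proof}

\begin{example}
Let $a,b,c\in\C$ with $a+b+c=1$, and consider the quadratic vector field
\[
Q=\bigl(-az_1^2+(a+b)z_1z_2\bigr)\frac{\partial}{\partial z_1}+\bigl((b+c)z_1z_2-cz_2^2\bigr)\frac{\partial}{\partial z_2}.
\]
Here $R(\zeta)=\zeta(1-\zeta)$, and the residues of $\nabla$ at $0$, $1$ and $\infty$ are $a-1$, $b-1$ and $c-1$. If $a$, $b$ and $c$ are real and positive, almost every integral curve is recurrent. If they have positive real parts but are not all real, almost every integral curve tends to the origin in density, however small the imaginary parts are. For all other parameters, almost every integral curve accumulates only on the three lines $z_1z_2(z_1-z_2)=0$.
\end{example}

\end{document}
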